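\documentclass[aps,prl,reprint,longbibliography,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complete reconstruction of the quadrupole correlator of saturated gluons from inclusive photon+dijet final states in deeply inelastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the inverse problem for inclusive photon+dijet production in deeply inelastic electron-nucleus (e+A DIS) collisions at $x_{\rm Bj}\ll1$. In the Color Glass Condensate effective field theory (CGC EFT), we prove that the leading order cross-section at one value of $x_{\rm Bj}$, $Q^2$ and beam energy, in any open region of phase space, fixes the impact parameter integrated quadrupole correlator as a function of all five of its variables. We give an explicit inversion formula, valid for any number of colors and any quark masses, with no Gaussian or back-to-back approximation. Unpolarized beams and untagged jets yield the real part of the quadrupole; polarized beams and charge tagging also yield its imaginary part. Dijets alone are insufficient: we construct targets with different quadrupoles whose leading order dijet cross-sections agree for all kinematics. On finite dimensional linear families of targets, uniqueness persists at small coupling when the next-to-leading order impact factor is included.
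\end{abstract}

\maketitle

Gluon densities in a nucleus grow as Bjorken $x_{\rm Bj}$ decreases, until nonlinear dynamics saturates them below a transverse momentum $Q_S$~\cite{GLR,MQ}. The Color Glass Condensate (CGC) effective field theory (EFT)~\cite{MV,review} encodes this state in correlators of lightlike Wilson lines. The two-point ``dipole'' controls inclusive cross-sections. The four-point ``quadrupole'' carries many-body information that the dipole does not. In practice it is usually computed from the dipole by assuming Gaussian color correlations~\cite{Gauss}. One would like to measure it instead at the Electron-Ion Collider (EIC)~\cite{EIC}.

With this aim, Roy and Venugopalan computed the leading order (LO)~\cite{RV18} and next-to-leading order (NLO)~\cite{RVlong,RV} impact factors for inclusive photon+dijet production in e+A deeply inelastic scattering (DIS), and argued that these make an extraction of many-body correlators feasible. Their result is a map from correlators to cross-sections. An extraction also requires this map to be one-to-one, which was not shown. In this letter, we prove that the LO map is one-to-one and construct its inverse. We then prove that the corresponding map for dijets is not one-to-one, and derive the consequences at NLO. We do not add an order in $\alpha_S$ to the impact factor; our advance concerns the extraction itself.

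We begin with the target. Let $U_{\bm x}\in SU(N_c)$ be the fundamental Wilson line at transverse position $\bm x$, and let $\langle\cdots\rangle$ be the average with the CGC weight functional $W$. As in~\cite{RV}, $W$ is evaluated at $x_{\rm Bj}$; it may include small $x$ evolution to any accuracy. The LO cross-section contains
\begin{align}
\Xi(\bm x,\bm y;\bm y',\bm x')&=\frac{1}{N_c}\big\langle\Tr(U_{\bm x}U_{\bm y}^\dagger-1)(U_{\bm y'}U_{\bm x'}^\dagger-1)\big\rangle\nonumber\\
&=1-D_{xy}-D_{y'x'}+\mathcal Q_{xy;y'x'}\,,
\end{align}
where $D$ is the dipole and $\mathcal Q$ the quadrupole. With $\bm r=\bm x-\bm y$, $\bm r'=\bm x'-\bm y'$ and $\bm u=\bm x-\bm x'$, it depends only on the impact parameter integral
\begin{equation}
\bar\Xi(\bm r,\bm r',\bm u)=\int\!\dd^2\bm b\;\Xi(\bm b+\bm u,\bm b+\bm u-\bm r;\bm b-\bm r',\bm b)\,.
\end{equation}
The most one can hope to recover is therefore $\bar\Xi$, a function of five variables once rotations are factored out.

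Write $T=U-1$ and $\tilde T(\bm q)=\int\dd^2\bm x\,e^{-i\bm q\cdot\bm x}T_{\bm x}$. We call a target \emph{admissible} if $W$ is rotation invariant and, for some $m>0$,
\begin{equation}
\langle\|T_{\bm x}\|^2\rangle\le c\,e^{-2m|\bm x|},\quad
\Big\langle\Big(\!\int\!\dd^2\bm q\,|\bm q|\,\|\tilde T(\bm q)\|^2\Big)^{2}\Big\rangle<\infty\,.
\label{eq:adm}
\end{equation}
Here and below, $c$ denotes constants. The first condition says that color fields have finite range. The second says that the mean momentum transfer is finite, and it allows the perturbative tail $\|\tilde T\|^2\sim1/\bm q^4$. We assume nothing else about $W$. The function $\bar\Xi$ is then continuous, and it fixes the dipole and quadrupole separately:
\begin{align}
N(\bm r)\equiv\int\!\dd^2\bm b\,(1-D)&=\tfrac12\,\bar\Xi(\bm r,\bm r,\bm 0)\,,\nonumber\\
\int\!\dd^2\bm b\,(1-\mathcal Q)&=N(\bm r)+N(\bm r')-\bar\Xi\,.
\label{eq:DQ}
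\end{align}

We label the quark, antiquark and photon by $i=1,2,3$. They carry transverse momenta $\bm k_i$ and fractions $z_i$ of the virtual photon's light cone momentum $q^-$. The target supplies $\bm\Delta=\bm k_1+\bm k_2+\bm k_3$, of which the antiquark receives $\bm q_2=\bm q$ and the quark $\bm q_1=\bm\Delta-\bm q$. The Fourier transform of $U_{\bm x}U^\dagger_{\bm y}-1=T_{\bm x}T_{\bm y}^\dagger+T_{\bm x}+T_{\bm y}^\dagger$ at fixed $\bm\Delta$ is the matrix valued measure
\begin{align}
\nu(\dd\bm q)=\Big[&\frac{\tilde T(\bm\Delta-\bm q)\tilde T(-\bm q)^\dagger}{(2\pi)^2}+\tilde T(\bm\Delta)\,\delta^2(\bm q)\nonumber\\
&+\tilde T(-\bm\Delta)^\dagger\,\delta^2(\bm q-\bm\Delta)\Big]\dd^2\bm q\,.
\label{eq:nu}
\end{align}
Its averaged square $\mu(\dd\bm q,\dd\bm q')=\langle\Tr\nu(\dd\bm q)\nu(\dd\bm q')^\dagger\rangle/N_c$ is equivalent to $\bar\Xi$, since
\begin{equation}
\int\!\mu\,e^{-i\bm q\cdot\bm r+i\bm q'\cdot\bm r'}=\int\!\dd^2\bm u\,e^{-i\bm\Delta\cdot\bm u}\,\bar\Xi(\bm r,\bm r',\bm u)\,.
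\label{eq:muXi}
\end{equation}
By invariance under rotation through $\pi$, $\Re\mu$ corresponds in this equation to $\Re\bar\Xi$. We will use two further properties,
\begin{equation}
\int\!\nu(\dd\bm q)=0\,,\qquad\int\!|\mu|\,(1+|\bm q|)(1+|\bm q'|)<\infty\,.
\label{eq:props}
\end{equation}
The first is unitarity, $U_{\bm x}U_{\bm x}^\dagger-1=0$. The second follows from Eq.~(\ref{eq:adm}) on applying the Cauchy--Schwarz inequality to Eq.~(\ref{eq:nu}).

It is convenient to cast the LO amplitude of~\cite{RV18,Kolbe} in the two-component light front formalism of Bjorken, Kogut and Soper~\cite{BKS}. Let $\hat k=\sigma^1k^1+\sigma^2k^2$. In $A^-=0$ gauge, a quark line of mass $M$ in an electromagnetic field has the energy operator
\begin{equation}
(\hat k-\hat A-iM)\frac1z(\hat k-\hat A+iM)+2q^-A^+\,,
\label{eq:H}
\end{equation}
where energies are multiplied by $2q^-$ and the charge is absorbed in $A$. An antiquark is a line with reversed momentum. The virtual photon has polarization $(\epsilon_L,\bm\epsilon)=(1,\bm0)$ or $(0,(1,\pm i)/\sqrt2)$. It creates a quark with $(z,\bm l)$ and an antiquark with $(\bar z=1-z,-\bm l)$ through the vertex and energy denominator
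\begin{align}
\Gamma_z(\bm l)&=2Q\epsilon_L+\hat\epsilon\,\frac{\hat l+iM}{\bar z}-\frac{\hat l-iM}{z}\,\hat\epsilon\,,\nonumber\\
E_z(\bm l)&=\frac{\bm l^2+\bar Q^2}{z\bar z}\,,\qquad\bar Q^2=z\bar zQ^2+M^2>0\,.
\end{align}
The wavefunction is $\psi_z=\Gamma_z/E_z$.

Let $\bm a$ be the conjugated polarization vector of the real photon, and let $z_{i3}=z_i+z_3$. The emission vertices from Eq.~(\ref{eq:H}), and the energies $s_i$ of the splittings, are
\begin{align}
V_1(\bm n)&=2\bm a\cdot\bm n-\frac{z_3}{z_{13}}\,\hat a\Big(\hat n-\frac{iM}{z_1}\Big)\,,\nonumber\\
V_2(\bm n)&=2\bm a\cdot\bm n-\frac{z_3}{z_{23}}\Big(\hat n-\frac{iM}{z_2}\Big)\hat a\,,\nonumber\\
s_i(\bm n)&=\frac{z_3\,(z_i^2\bm n^2+M^2)}{z_i\,z_{i3}}\,,\qquad J_i\equiv\frac{V_i}{s_i}\,.
\label{eq:V}
\end{align}
The argument $\bm n$ is the velocity of the photon relative to its emitter. It equals $\bm n_i=\bm k_3/z_3-\bm k_i/z_i$ for emission after the shock wave and $\bm m_i=\bm n_i+\bm q_i/z_i$ for emission before it. The term of Eq.~(\ref{eq:H}) quadratic in $A$ gives the instantaneous vertex $C=\hat a\hat\epsilon/z_{13}-\hat\epsilon\hat a/z_{23}$.

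Now define
\begin{equation}
\bm p=\bm k_2\,,\qquad\bm p'=\bm k_2+\bm k_3\,.
\end{equation}
For emission from the quark, the pair is created with $\Gamma_1,E_1,\psi_1$ given by $\Gamma_{z_{13}},E_{z_{13}},\psi_{z_{13}}$ at $\bm l=\bm q-\bm p$. For emission from the antiquark, $\Gamma_2,E_2,\psi_2$ are $\Gamma_{z_1},E_{z_1},\psi_{z_1}$ at $\bm l=\bm q-\bm p'$. The three-particle denominator is
\begin{equation}
E=Q^2+\frac{\bm k_3^2}{z_3}+\sum_{i=1,2}\frac{(\bm k_i-\bm q_i)^2+M^2}{z_i}\,,
\end{equation}
and it satisfies $E=E_i+s_i(\bm m_i)$ for both $i$. Summing the time orderings gives the amplitude $\int\nu(\dd\bm q)R(\bm q)$, with
\begin{align}
R={}&\Big[\frac{V_1(\bm m_1)}{E}-J_1(\bm n_1)\Big]\psi_1\nonumber\\
&-\psi_2\Big[\frac{V_2(\bm m_2)}{E}-J_2(\bm n_2)\Big]-\frac CE\,.
\label{eq:R1}
\end{align}
After averaging over the electron azimuth and dividing by the transverse photon flux, the cross-section is
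\begin{align}
\frac{\dd\sigma}{\dd z_1\dd z_3\,\dd^2\bm k_1\dd^2\bm k_2\dd^2\bm k_3}&=\frac{\alpha_{em}^2N_c}{(2\pi)^6z_3}\,X\,,\nonumber\\
X&=\sum\int\!\mu\,\tr R(\bm q)R(\bm q')^\dagger .
\label{eq:X}
\end{align}
The trace is over spin. The sum runs over $\bm a$, over flavors with weights $e_f^4$, and over virtual photon polarizations. The longitudinal weight is $\kappa=2(1-y)/[1+(1-y)^2]$, with $y$ the inelasticity. The transverse weights are $(1\pm P)/2$, with $P$ proportional to the electron helicity. For a soft photon, Eq.~(\ref{eq:X}) reduces to the dijet cross-section of~\cite{DMXY} times the eikonal emission factor.

The key observation is that the two lines of Eq.~(\ref{eq:R1}) contain the wavefunction at different momenta. Their interference therefore probes the dijet density matrix away from its diagonal. To expose this, we set $z_1=z(1-z_3)$, $z_2=\bar z(1-z_3)$ and take $z_3\to0$ at fixed $z$ and fixed transverse momenta, with $\bm k_3\neq\bm0$. Define
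\begin{align}
j(\bm t)&=2\bm a\cdot\bm t/\bm t^2\,,\nonumber\\
\bm F(\bm q)&=\frac{\bm\Delta-\bm q}{z}\,\psi_z(\bm q-\bm p)-\frac{\bm q}{\bar z}\,\psi_z(\bm q-\bm p')\,,
\end{align}
and let $\Lambda=1+|\bm q|$ in any fixed unit of momentum. We will show that, uniformly in $\bm q$,
\begin{equation}
\Big\|\frac R{z_3}-\nabla j(\bm k_3)\cdot\bm F(\bm q)+\frac{B_0}{\bm k_3^2}\Big\|\le c\,\min(1,z_3\Lambda^2)\,,
\label{eq:bound}
\end{equation}
where the matrix $B_0$ is independent of $\bm q$ and $z_3$.

Consider first $\Lambda\le c_0/z_3$, with $c_0$ small enough that $z_3\bm m_i$ and $z_3\bm n_i$ lie within $|\bm k_3|/2$ of $\bm k_3$. The identity $1/(EE_i)=(1/E_i-1/E)/s_i(\bm m_i)$ turns Eq.~(\ref{eq:R1}) into
\begin{align}
R={}&[J_1(\bm m_1)-J_1(\bm n_1)]\,\psi_1\nonumber\\
&-\psi_2\,[J_2(\bm m_2)-J_2(\bm n_2)]-B/E\,,
\label{eq:R2}
\end{align}
with $B=J_1(\bm m_1)\Gamma_1-\Gamma_2J_2(\bm m_2)+C$. By Eq.~(\ref{eq:V}), $J_i(\bm t/z_3)$ is smooth in $(\bm t,z_3)$ in this region and equals $j(\bm t)$ at $z_3=0$. Taylor's theorem gives
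\begin{align}
J_i(\bm m_i)-J_i(\bm n_i)&=\frac{z_3}{z_i}\,\bm q_i\cdot\nabla j(\bm k_3)+O(z_3^2\Lambda^2)\,,\nonumber\\
J_i(\bm m_i)&=j(\bm k_3)+O(z_3\Lambda)\,.
\end{align}
The $\psi_i$ are $O(1/\Lambda)$ and differ from their limits by $O(z_3/\Lambda)$. The first two terms of Eq.~(\ref{eq:R2}), divided by $z_3$, are thus $\nabla j\cdot\bm F+O(z_3\Lambda)$. For the last term, note that $\Gamma_z$ is affine in its argument, so $\Gamma_z(\bm q-\bm p)-\Gamma_z(\bm q-\bm p')$ does not depend on $\bm q$. Neither does $C$. Hence $B=B_0+O(z_3\Lambda^2)$. Finally, $z_3E-\bm k_3^2$ is bounded above and below by positive multiples of $z_3\Lambda^2$. These estimates give Eq.~(\ref{eq:bound}) in this region.

For $\Lambda>c_0/z_3$, we use Eq.~(\ref{eq:R1}) directly. There $\psi_i$ and $V_i(\bm m_i)/E$ are $O(z_3)$, $J_i(\bm n_i)$ is $O(1)$, and $C/E$ is $O(z_3^2)$. Both $R/z_3$ and $\bm F$ are therefore bounded, while $z_3\Lambda^2\ge1$ for small $z_3$. This completes the proof of Eq.~(\ref{eq:bound}).

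The constant $B_0$ drops out of the amplitude by the first of Eqs.~(\ref{eq:props}). The second controls the remainder, because $\min(1,z_3\Lambda^2)\le\sqrt{z_3}\,\Lambda$. Using $\sum_{\bm a}\partial_bj\,\partial_cj^*=4\delta_{bc}/\bm k_3^4$, we find
\begin{align}
\frac{\bm k_3^4}{4z_3^2}\,X&=S(\bm p,\bm p')+O(\sqrt{z_3})\,,\nonumber\\
S(\bm p,\bm p')&=\sum\int\!\mu\,\tr\bm F(\bm q)\cdot\bm F(\bm q')^\dagger\,,
\label{eq:S}
\end{align}
where the sum no longer includes $\bm a$. Physically, the photon is radiated as the pair crosses the shock wave, in proportion to the change in velocity of its emitter.

At fixed $\bm\Delta$, the momenta $\bm p$ and $\bm p'$ are independent, and $S$ extends continuously to $\bm p=\bm p'$. The square of the quark term in $\bm F$ depends only on $\bm p$, and that of the antiquark term only on $\bm p'$. By dominated convergence, each contribution to $S$ vanishes when a momentum on which it depends goes to infinity. The interference is therefore observable:
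\begin{align}
I(\bm p,\bm p')&\equiv S(\bm p,\bm p')-S(\bm p,\infty)-S(\infty,\bm p')\nonumber\\
&=-\frac2{z\bar z}\Re\!\int\! g(\dd\bm q,\dd\bm q')\,\Omega(\bm q-\bm p,\bm q'-\bm p')\,.
\label{eq:I}
\end{align}
Here $g=(\bm\Delta-\bm q)\cdot\bm q'\,\mu$ is a finite measure, and $\Omega(\bm l,\bm l')=\sum\tr\psi_z(\bm l)\psi_z(\bm l')^\dagger$ evaluates to
\begin{equation}
\Omega=2\sum_fe_f^4\,\frac{\omega_f+(z^2+\bar z^2)(\bm l\cdot\bm l'-iP\,\bm l\times\bm l')}{(\bm l^2+\bar Q_f^2)(\bm l'^2+\bar Q_f^2)}\,,
\end{equation}
with $\omega_f=4\kappa Q^2z^2\bar z^2+M_f^2$.

Equation~(\ref{eq:I}) is a convolution in all four components of $(\bm q,\bm q')$. Define
\begin{align}
\tilde I(\bm r,\bm r')&=\int\!\frac{\dd^2\bm p\,\dd^2\bm p'}{(2\pi)^4}\,e^{-i\bm p\cdot\bm r+i\bm p'\cdot\bm r'}I(\bm p,\bm p')\,,\nonumber\\
G_0(\bm r,\bm r')&=\int\!\Re g\;e^{-i\bm q\cdot\bm r+i\bm q'\cdot\bm r'}\,,
\end{align}
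and define $G_1$ likewise from $\Im g$. Since $1/(\bm l^2+\bar Q^2)$ transforms into $K_0(\bar Qr)/2\pi$,
\begin{equation}
-\pi^2z\bar z\,\tilde I=\Phi_0\,G_0+P\,\Phi_1\,G_1\,,
\label{eq:deconv}
\end{equation}
with the known integrable functions
\begin{align}
\Phi_0&=\sum_fe_f^4\big[\omega_fK_0K_0'+(z^2+\bar z^2)\bar Q_f^2K_1K_1'\cos\theta\big]\,,\nonumber\\
\Phi_1&=\sum_fe_f^4\,(z^2+\bar z^2)\bar Q_f^2K_1K_1'\sin\theta\,.
\end{align}
In these, $K_n=K_n(\bar Q_fr)$, $K_n'=K_n(\bar Q_fr')$, and $\theta$ is the angle from $\bm r$ to $\bm r'$. For given $r$ and $r'$, each $\Phi$ vanishes at no more than two angles. Since $G_0$ and $G_1$ are continuous, unpolarized data fix $G_0$ everywhere and the helicity difference fixes $G_1$. These in turn fix $g$.

It remains to recover $\mu$ from $g$. The factor $(\bm\Delta-\bm q)\cdot\bm q'$ annihilates the parts of $\mu$ at $\bm q=\bm\Delta$ or $\bm q'=\bm0$, but unitarity restores them. By Eq.~(\ref{eq:props}), we may replace the exponential on the left of Eq.~(\ref{eq:muXi}) with $(e^{-i\bm q\cdot\bm r}-e^{-i\bm\Delta\cdot\bm r})(e^{i\bm q'\cdot\bm r'}-1)$, which vanishes on those two sets. By Eq.~(\ref{eq:nu}), the rest of $\mu$ has a density with respect to $[1+\delta^2(\bm q)][1+\delta^2(\bm q'-\bm\Delta)]\,\dd^2\bm q\,\dd^2\bm q'$. For $\bm\Delta\ne\bm0$, this measure gives no weight to the zeros of $(\bm\Delta-\bm q)\cdot\bm q'$, so we may divide by that factor. Our inversion formula is thus
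\begin{widetext}
\begin{equation}
\bar\Xi(\bm r,\bm r',\bm u)=\int\!\frac{\dd^2\bm\Delta}{(2\pi)^2}\,e^{i\bm\Delta\cdot\bm u}\int\!g(\dd\bm q,\dd\bm q')\,
\frac{\big(e^{-i\bm q\cdot\bm r}-e^{-i\bm\Delta\cdot\bm r}\big)\big(e^{i\bm q'\cdot\bm r'}-1\big)}{(\bm\Delta-\bm q)\cdot\bm q'}\,,
\label{eq:final}
\end{equation}
\end{widetext}
where $g$ is obtained from the cross-section through Eqs.~(\ref{eq:S}), (\ref{eq:I}) and (\ref{eq:deconv}). The inner integral converges absolutely, and the outer one is a Fourier inversion. Replacing $g$ by $\Re g$ gives $\Re\bar\Xi$.

The real part does not require the quark jet to be distinguished from the antiquark jet. Exchanging them maps $(z,\bm p,\bm p')$ to $(\bar z,\bm\Delta-\bm p',\bm\Delta-\bm p)$. Cyclicity of the color trace, combined with rotation through $\pi$, makes $\mu$ and $g$ invariant under $(\bm q,\bm q')\to(\bm\Delta-\bm q',\bm\Delta-\bm q)$. At $P=0$, $\Omega$ is invariant under $(z,\bm l,\bm l')\to(\bar z,-\bm l',-\bm l)$. Hence $I$ is unchanged by the exchange, and untagged jets simply give $2I$.

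Uniqueness does not require data at small $z_3$ or large momenta, because $X$ is real analytic in $(z_3,\bm k_1,\bm k_2,\bm k_3)$ away from the collinear sets $\bm n_i=\bm0$. To see this, note that $R$ in Eq.~(\ref{eq:R1}) is rational, and that its $\bm q$ dependent denominators exceed $c\Lambda^2$. In a small complex neighborhood of any noncollinear point, $R$ is therefore holomorphic and bounded uniformly in $\bm q$. For $|\Im\bm\Delta|<\beta$, $\tilde T(\bm\Delta-\bm q)$ is holomorphic as a square integrable function of $\bm q$. The Cauchy--Schwarz inequality then bounds the amplitude by $c\int\dd^2\bm x\,e^{2\beta|\bm x|}\|T_{\bm x}\|$, whose mean square is finite for $2\beta<m$ by Eq.~(\ref{eq:adm}). The conjugate amplitude extends in the same way, so $X$ is holomorphic there. The collinear sets have codimension two, and their complement is connected. Two cross-sections that agree on an open set thus agree throughout this complement, and so have the same limit (\ref{eq:S}).

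We have proved the following. \emph{Fix $x_{\rm Bj}$, $Q^2$, $y$ and the ratio $z_1/z_2$. If two admissible targets give the same unpolarized, untagged LO photon+dijet cross-section on any open set of $(z_3,\bm k_1,\bm k_2,\bm k_3)$, they have the same $\Re\bar\Xi$. If their charge tagged cross-sections agree there for both electron helicities, with $P\neq0$, they have the same $\bar\Xi$.}

By Eq.~(\ref{eq:DQ}), the same holds for the integrated quadrupole. Its imaginary part is odd under charge conjugation, so the helicity difference isolates the odderon sector. The open set can be chosen to respect jet and photon isolation cuts. The proof also applies to diffractive events, in which the pair leaves as a color singlet; one only replaces $\Tr\nu\nu^\dagger/N_c$ by $\Tr\nu\Tr\nu^\dagger/N_c^2$. The difference of the two reconstructions gives $\mathcal Q-\langle DD\rangle$, the color structure that Ref.~\cite{RV} associates with a violation of the soft gluon theorem.

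We turn now to dijets without a photon. \emph{There is a family of admissible targets $W_t$, $-1\le t\le1$, whose members have different $\Re\bar\Xi$ but the same dipole and the same LO inclusive and diffractive dijet cross-sections, for all jet momenta, virtualities, photon polarizations and quark masses.} We first find a function of four points that dijets cannot see, and then realize it with Wilson lines.

In coordinate space, $\psi_z$ is a linear combination of $\varphi_0=K_0(\bar Qr)$ and $\varphi_b=(r^b/r)K_1(\bar Qr)$, $b=1,2$. The jet momenta enter the cross-section only through phases conjugate to $\bm u$ and $\bm v=\bm y-\bm y'$~\cite{DMXY}. A change $H$ in $\bar\Xi$ is therefore invisible if
\begin{equation}
\int\!\dd^2\bm r\;H\,\varphi_\alpha(\bm r)\,\varphi_\beta(\bm r')=0\,,\quad\bm r'=\bm r-\bm u+\bm v\,,
\label{eq:blind}
\end{equation}
for all $\bm u$, $\bm v$, $\bar Q$, $\alpha$ and $\beta$.

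Consider the five dimensional space of four-point configurations modulo translations and rotations. Take a small ball in it around a generic point; in particular, the six distances are distinct. For each of the 24 ways of naming the points $\bm x,\bm y,\bm y',\bm x'$, analytic coordinates on the ball are $r$, $r'$ and three invariants of $(\bm u,\bm v)$. Resolve vectors along and perpendicular to $\bm u-\bm v$. Each of the nine products $\varphi_\alpha\varphi_\beta$ then has the form $\gamma\,K_n(\bar Qr)K_{n'}(\bar Qr')$, with $n,n'\in\{0,1\}$ and $\gamma$ analytic, nonzero and independent of $\bar Q$. By Bessel's equation, the operator
\begin{equation}
\Big[\partial_r^2+\frac{\partial_r}{r}-\frac{n^2}{r^2}-\partial_{r'}^2-\frac{\partial_{r'}}{r'}+\frac{n'^2}{r'^2}\Big]\frac1\gamma
\end{equation}
annihilates this product, times any function of the other three coordinates, for every $\bar Q$. In this way we obtain $24\times9$ second order operators $L_k$.

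These have a common left multiple, by a counting argument familiar from the theory of Ore rings~\cite{Ore}. Over the field of quotients of real analytic functions on the ball, operators of order at most $d$ form a vector space of dimension $\binom{d+5}{5}$. The left multiples of one $L_k$ form a subspace of dimension $\binom{d+3}{5}$, whose codimension is $O(d^4)$. For large $d$, all 216 subspaces therefore share a nonzero element $L$. Pass to a smaller ball on which $L$ and its cofactors have regular coefficients. Choose a smooth real $\chi$ supported there such that $h=L^{\rm t}\chi\ne0$, the transpose being taken with the measure induced by the transverse integrations. Integration by parts shows that $h$ satisfies Eq.~(\ref{eq:blind}) for every naming of the points, and so does its mirror image. The permuted and reflected copies of $h$ have disjoint supports. Their sum $H$ is thus nonzero and invisible.

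To realize $H$, take the support of $\chi$ small. Then $h$ is the integral over translations and rotations of a smooth function $h_0(\bm x_1,\dots,\bm x_4)$ supported in a product of four disjoint discs $O_1\times\cdots\times O_4$. A Fourier series with smooth cutoffs gives
\begin{equation}
h_0=\sum_nc_n\prod_{i=1}^4f_{ni}(\bm x_i)\,,\quad c_n>0\,,\quad Z=\sum_nc_n<\infty\,,
\end{equation}
where $f_{ni}$ is real, supported in $O_i$, and obeys $|f_{ni}|,|\nabla f_{ni}|\le1/2$. To define $W_t$, draw $n$ with probability $c_n/Z$, draw four signs $\eta_i$ with probability $(1+t\eta_1\eta_2\eta_3\eta_4)/16$, and set
\begin{equation}
U_{\bm x}=\exp\Big[i\tau\sum_{i=1}^4\eta_i\arcsin f_{ni}(\bm x)\Big]\,,
\end{equation}
with $\tau={\rm diag}(1,-1,0,\dots,0)$. Then apply a random $O(2)$ transformation of the plane and a random global color rotation. The resulting target is admissible and charge conjugation invariant.

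The part of any correlator that depends on $t$ is proportional to the coefficient of $\eta_1\eta_2\eta_3\eta_4$, which requires one point in each disc. Correlators at three or fewer points are thus independent of $t$. With one point in each disc, this coefficient is $2\prod_if_{ni}$ for $\Tr UU^\dagger UU^\dagger$ and $4\prod_if_{ni}$ for $\Tr UU^\dagger\Tr UU^\dagger$, in any order of the points. Hence $\partial_t\bar\Xi$ and its diffractive counterpart are nonzero multiples of $H$, which proves the claim. Balls in different places give infinitely many independent ambiguities. Mixing $W_t$ with any admissible $W$ places such ambiguities arbitrarily close to $W$.

We can now say what the NLO impact factor of~\cite{RVlong,RV} achieves. Let $W=\sum_{k=1}^n\vartheta_kW_k$, where the $W_k$ are admissible targets with linearly independent $\Re\bar\Xi$ and finite NLO cross-sections. Our uniqueness proof is linear in $W$, so their LO photon+dijet spectra are linearly independent on every open set. Any open region therefore contains $n$ points, and by continuity $n$ bins, for which the matrix $\mathsf A$ of LO cross-sections is invertible. Every order of the cross-section is linear in $W$. The measured values are thus $\sigma=(\mathsf A+\alpha_S\mathsf B)\vartheta+\delta$, where $\mathsf B$ is the NLO correction, including its higher Wilson line correlators, and $\delta$ collects higher orders and experimental errors. If $\alpha_S\|\mathsf A^{-1}\mathsf B\|<1$, the Neumann series shows that the NLO fit $\vartheta_{\rm fit}=(\mathsf A+\alpha_S\mathsf B)^{-1}\sigma$ is unique and obeys
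\begin{equation}
\|\vartheta_{\rm fit}-\vartheta\|\le\frac{\|\mathsf A^{-1}\|\,\|\delta\|}{1-\alpha_S\|\mathsf A^{-1}\mathsf B\|}\,.
\label{eq:NLO}
\end{equation}
With $\delta=O(\alpha_S^2)$, photon+dijet data fix all the parameters to $O(\alpha_S^2)$. In contrast, the dijet cross-section depends on the parameter $t$ above at most through terms of $O(\alpha_S)$. The same uncertainty then leaves $t$ unresolved at $O(\alpha_S)$ or worse.

These results have limits. The model independent inversion uses the LO impact factor. We have not proved its analogue at NLO without a finite dimensional family, since further correlators such as $\langle D\mathcal Q\rangle$ enter at that order. Analytic continuation from a small region is unstable, and we have not estimated $\|\mathsf A^{-1}\|$ for an experiment, or the size of the dijet ambiguity. Direct use of Eq.~(\ref{eq:S}) requires $z_3\ll1$, where the rate is suppressed, while $\bm k_3^2/z_3$ must stay well below the squared photon-nucleon energy for the shock wave approximation to hold. Finally, as in~\cite{RV}, radiation from the electron line is not included.

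Earlier studies of inverse problems at small $x$ concerned the dipole. Munier, Sta\'sto and Mueller obtained its impact parameter profile from vector meson production~\cite{MSM}, and Agrawal and Abir recently reconstructed angular harmonics of the coherent dijet amplitude~\cite{AA}. H\"anninen, Kykk\"anen and Schl\"uter formulated the dipole inversion of inclusive DIS~\cite{HKS}. The closest rigorous result we know is that of H\"anninen, Ilmavirta and Kykk\"anen~\cite{HIK}, who proved injectivity for massless quarks with the Bessel kernels replaced by truncated asymptotic series; they also invoke analyticity to localize the data.

For the quadrupole, back-to-back dijets give its second derivative at pairwise coincident points, the Weizs\"acker--Williams distribution~\cite{DMXY}, and power corrections give higher derivatives~\cite{DS}. The dijet cross-section is known at NLO~\cite{CSV,Taels,CSSSV}, and its sensitivity to the quadrupole in general kinematics has been studied in the Gaussian approximation~\cite{MMSS}, as has the role of the quadrupole in photon+jet production~\cite{Kolbe}. To our knowledge, neither a reconstruction of the full quadrupole nor a proof that dijets fail to provide one was available. Our targets $W_t$ all share one Weizs\"acker--Williams distribution, since $H$ vanishes near coincident points. Two of our ingredients have precedents: bremsstrahlung from a single quark at small energy fraction measures its momentum transfer~\cite{KST}, and recovering a state from the interference of two shifted copies is the principle of shearing interferometry~\cite{IW}.

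We note in closing that one data set yields both $D$ and $\mathcal Q$, so the Gaussian relation between them, once averaged over the nuclear profile, becomes testable. Repeating the reconstruction at several $x_{\rm Bj}$ would probe the small $x$ evolution of the quadrupole. Because our derivation needs only $\bar Q>0$, it also covers photoproduction of a heavy quark pair and a photon at $Q^2=0$, which may be accessible in ultraperipheral collisions.

\end{document}
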